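\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\PSD}{\mathrm{PSD}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\de}[1]{\textbf{#1}}

\title{No finite basis for the convex semialgebraic sets of a fixed dimension}
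\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Helton--Nie conjecture stated that every convex semialgebraic set is primitively positively definable from the cones of positive semidefinite matrices. It was disproved by Scheiderer. This leaves the question whether the conjecture can be repaired, at least in each fixed dimension, by adding finitely many further cones.

We prove that it cannot. For every finite list of convex semialgebraic sets, there is a compact convex semialgebraic subset of $\IR^{40}$ which has no lift over any product of sets from the list and positive semidefinite cones of arbitrary sizes. The same holds for every countable list of convex sets of bounded dimension which are definable in an o-minimal structure. None of these assumptions on the list can be dropped.

The proof also yields continuum many compact convex semialgebraic subsets of $\IR^{40}$ none of which is definable from the others together with all positive semidefinite cones.
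\end{abstract}

\tableofcontents

\section{Introduction}
A solver for conic optimisation knows a short list of convex sets. It can handle every set that is obtained from this list by finite products, affine sections and projections. In geometry, such a description is called a lift. In logic, it is called a primitive positive definition. We ask whether some list is enough for all convex semialgebraic sets.

Nemirovski \cite{Nem} asked, and Helton and Nie \cite{HN} conjectured, that the positive semidefinite cones are such a list. The conjecture also plays a role in the study of constraint satisfaction problems over the reals \cite{BJO,BM}. Scheiderer proved it in the plane \cite{SchCurves} and disproved it in general \cite{SchShadows}. Later counterexamples include the copositive cones of size at least five \cite{BKT} and some hyperbolicity cones \cite{OpenAI}. However, any single counterexample can be added to the list. So the following \emph{finite basis problem} remains:
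\begin{quote}
Given $n$, are there finitely many convex semialgebraic sets which, together with all positive semidefinite cones, primitively positively define every convex semialgebraic subset of $\IR^n$?
\end{quote}
The wording is ours. It weakens the conjecture of Helton and Nie in two ways: one may add arbitrary convex semialgebraic sets of any dimension, and one may choose them depending on $n$.

Two lines of earlier work come close to this problem. The first starts with Mazur's question about universal convex bodies. No finite dimensional convex body has all planar convex bodies as sections through its interior; see Klee \cite{Klee}, who builds on work of Gr\"unbaum and Bessaga. The reason is that the sections depend on too few parameters. This argument breaks down for lifts, because a product of many factors has arbitrarily many parameters. For example, one half line already defines all polytopes. The second line is due to Fawzi \cite{Fawzi}, Averkov \cite{Averkov} and Saunderson \cite{Saunderson}. It allows any number of factors and shows that a very neighbourly set needs a factor with a long chain of faces. But neighbourliness is bounded in a fixed dimension, and large positive semidefinite cones have long chains of faces.

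We show that the answer to the finite basis problem is negative for all $n\ge 40$. To every polynomial $f$ which is strictly convex on $[0,1]$, we attach a compact convex semialgebraic set $K_f\subseteq \IR^{40}$. It has the property that in every lift, one single factor already determines $f$ up to boundedly many parameters, and that this factor is not positive semidefinite. Hence, none of the following additions to the positive semidefinite cones is sufficient in $\IR^{40}$:
\begin{enumerate}
    \item finitely many convex semialgebraic sets,
    \item these together with the exponential cone and all power cones, or
    \item countably many convex sets of bounded dimension from one o-minimal structure.
\end{enumerate}

The notation is fixed in Section \ref{SecDefinitions} and the theorems are stated in Section \ref{SecResults}. Sections \ref{SecSplitting} to \ref{SecNonDefinability} isolate the single factor and count its parameters. Section \ref{SecCorollaries} derives the theorems and shows that their assumptions are needed.

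\section{General definitions}\label{SecDefinitions}
We first collect standard notions and then define the sets $K_f$.

\subsection{Notions from convex geometry}
\begin{notation}
We write $\langle\cdot,\cdot\rangle$ for the scalar product, $\|\cdot\|$ for the Euclidean norm and $\overline{B}$ for the closed unit ball. We identify $\IR^k\otimes\IR^l$ with $\IR^{kl}$, so that
$\langle a\otimes b,a'\otimes b'\rangle=\langle a,a'\rangle\langle b,b'\rangle$.
The cone of positive semidefinite real symmetric $k\times k$ matrices is denoted by $S^k_+$, and $\PSD\coloneqq\{S^k_+\mid k\ge 1\}$.
\end{notation}

Convex sets and convex cones are not assumed to be closed.

\begin{definition}
The \de{dual} of a convex cone $D\subseteq\IR^k$ is
$D^*\coloneqq\{b\mid \langle a,b\rangle\ge 0\text{ for all }a\in D\}$.
The \de{cone over} a nonempty convex set $C\subseteq\IR^N$ is
\[
    \widehat C\coloneqq\{(\lambda,\lambda z)\mid \lambda\ge 0,\ z\in C\}\subseteq\IR^{N+1}.
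\]
For a convex cone $D\subseteq \IR^k$ and a linear subspace $\Lambda\subseteq\IR^k\times\IR^l$, we define the convex cone
\[
    \Lambda[D]\coloneqq\{z'\in\IR^l\mid \exists z\in D: (z,z')\in\Lambda\}.
\]
\end{definition}
Linear sections and linear images of $D$ have this form. Since linear relations can be composed, $\Lambda'[\Lambda[D]]$ is again of the form $\Lambda''[D]$.

\subsection{Definability and o-minimality}
\begin{definition}
Let $\Gamma$ be a family of convex sets. A set is \de{pp-definable}, or primitively positively definable, from $\Gamma$ if it has a definition which uses only existential quantifiers, finite conjunctions, affine equations with real coefficients and the relations in $\Gamma$.
\end{definition}

\begin{rem}\label{RemLift}
A set $K$ is pp-definable from $\Gamma\cup\PSD$ if and only if it has a \de{lift}
\[
    K=\pi\bigl(L\cap(C_1\times\dots\times C_m)\bigr)
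\]
with $C_1,\dots,C_m\in\Gamma\cup\PSD$, an affine subspace $L$ and a linear map $\pi$. To obtain a lift from a formula, take a new block of variables for each occurrence of a relation, and write each original variable as a difference of two elements of $S^1_+$. Empty relations cannot occur in the definition of a nonempty set, so we assume that all members of $\Gamma$ are nonempty.
\end{rem}

\begin{definition}
An expansion of the ordered field $\IR$ is \de{o-minimal} if every subset of $\IR$ which is first order definable with parameters is a finite union of points and intervals. Throughout the text, we fix an arbitrary such expansion. Sets, maps and parametrised families which are first order definable in it with parameters are called \de{tame}.
\end{definition}

Semialgebraic sets are always tame. If we fix the field $\IR$ itself, then they are the only tame sets. We use the following facts, see \cite{vdD}.
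\begin{itemize}
    \item A bounded tame function $\IR\to\IR$ has a limit at $+\infty$. A tame map on an open set is $C^1$ on a dense open subset.
    \item From a tame family of nonempty sets, one can choose elements by a tame map.
    \item An infinite tame set is uncountable.
    \item Tame maps do not increase the dimension of a tame set, and tame maps with finite fibres preserve it. A tame subset of $\IR^k$ of dimension less than $k$ is nowhere dense and has measure zero.
\end{itemize}
We also need the following theorem on limits.

\begin{thm}[{\cite{LS}}, see also {\cite{vdDLimits}}]\label{ThmHausdorff}
Let $(E_\tau)_{\tau\in T}$ be a tame family of nonempty compact subsets of $\overline B\subseteq\IR^n$. Then the closure of $\{E_\tau\mid\tau\in T\}$ in the Hausdorff metric is the set of members of a tame family whose parameter set has dimension at most $\dim T$.
\end{thm}

\subsection{Kernels and the sets \texorpdfstring{$K_f$}{Kf}}
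\begin{definition}
A \de{kernel} is a function $\kappa\colon A\times A'\to\IR$ on a product of two sets. A \de{factorisation} of $\kappa$ through $\IR^r$ is a pair of maps $\alpha\colon A\to\IR^r$ and $\beta\colon A'\to\IR^r$ with $\kappa(a,b)=\langle\alpha(a),\beta(b)\rangle$. The least possible $r$ is the \de{rank} of $\kappa$. A convex cone $D$ \de{carries} $\kappa$ if there is a factorisation with $\alpha(A)\subseteq D$ and $\beta(A')\subseteq D^*$. The maps $\alpha$ and $\beta$ need not be tame.
\end{definition}
The rank of a kernel is the supremum of the ranks of its finite submatrices. Therefore, a pointwise limit of kernels of rank at most $r$ has rank at most $r$. Sums and products of kernels of finite rank have finite rank.

\begin{definition}
For $\delta\in\IR$ and $x=(v,w)\in\IR^2$, let
\[
    M_\delta(x)\coloneqq\delta^2v^2+\delta\,(v^4-3v^2w^2)+w^6 .
\]
Consider the following three lists of $3$, $9$ and $13$ polynomials:
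\begin{align*}
    \mathbf b_2(x)&\coloneqq(1,\ v,\ v^2),\\
    \mathbf b_1(x)&\coloneqq(\mathbf b_2(x),\ w,\ vw,\ w^2,\ v^2w,\ 2v^3-3vw^2,\ v^4-3v^2w^2),\\
    \mathbf b_0(x)&\coloneqq(\mathbf b_1(x),\ w^3,\ w^4,\ w^5,\ w^6).
\end{align*}
For $s,\xi\in\IR$, we put
\[
    \Phi(x,s,\xi)\coloneqq
    \bigl(\mathbf b_0(x),\ s\,\mathbf b_1(x),\ \xi\,\mathbf b_1(x),\
    s^2\,\mathbf b_2(x),\ s\xi\,\mathbf b_2(x),\ \xi^2\,\mathbf b_2(x)\bigr)\in\IR^{40}.
\]
\end{definition}
For $\delta>0$, the polynomial $M_\delta$ is a dehomogenisation of the Motzkin form. The span of each $\mathbf b_i$ is closed under partial derivatives and thus under translations, and it contains the coefficient of $\delta^i$ in $M_\delta$. The three spans are nested. Hence, there is a polynomial map $\Psi$ with values in $\IR^{40}$ such that
\begin{equation}\label{EqPairing}
    \langle\Phi(x,s,\xi),\Psi(y,p,q)\rangle=M_{\xi-ps-q}(x-y)
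\end{equation}
for all $x,y\in\IR^2$ and $s,\xi,p,q\in\IR$.

\begin{definition}
We call a polynomial $f\in\IR[s]$ \de{admissible} if it is strictly convex on $[0,1]$. Let $X\coloneqq\IR^2\times[0,1]$. For admissible $f$ and $(x,s),(y,t)\in X$, we write
\begin{align*}
    \Phi_f(x,s)&\coloneqq\Phi(x,s,f(s)),\\
    \Psi_f(y,t)&\coloneqq\Psi(y,f'(t),f(t)-tf'(t)),\\
    \delta_f(s,t)&\coloneqq f(s)-f(t)-f'(t)(s-t).
\end{align*}
We define
\[
    K_f\coloneqq\overline{\conv\left\{\frac{\Phi_f(a)}{\|\Phi_f(a)\|}\ \middle|\ a\in X\right\}}\subseteq\IR^{40}
\]
and the kernel $\theta_f\colon X\times X\to\IR$ by
\[
    \theta_f(x,s;y,t)\coloneqq\langle\Phi_f(x,s),\Psi_f(y,t)\rangle=M_{\delta_f(s,t)}(x-y).
\]
\end{definition}
The first coordinate of $\Phi$ is $1$, so $K_f$ is well defined. It is compact and convex. By the theorems of Carath\'eodory and Tarski, it is semialgebraic and defined over the field generated by the coefficients of $f$. Strict convexity gives $\delta_f(s,t)>0$ for $s\ne t$, while $\delta_f(s,s)=0$.

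\begin{example}
Every polynomial of degree at least $2$ with nonnegative coefficients is admissible. For $f=s^2$, we get $\delta_f(s,t)=(s-t)^2$.
\end{example}

\section{Results overview}\label{SecResults}
The first theorem solves the finite basis problem by an explicit sequence of sets.

\begin{thm}\label{ThmSemialgebraic}
Let $\Gamma$ be a finite family of convex semialgebraic sets. Then there is $d_0$ such that for no admissible $f$ of degree greater than $d_0$, the set $K_f\subseteq\IR^{40}$ is pp-definable from $\Gamma\cup\PSD$. This applies in particular to $f=s^d$ for all large $d$.
\end{thm}

Neither transcendental functions nor countably many relations change the answer, as long as the dimension of the relations is bounded.

\begin{thm}\label{ThmTame}
Let $\Gamma$ be a countable family of tame convex sets, each of which lies in some $\IR^k$ with $k\le N$. Let $d\coloneqq 2000(N+1)^2$. Then for almost every polynomial $f$ of degree $d$ with positive coefficients, the set $K_f$ is not pp-definable from $\Gamma\cup\PSD$. If $\Gamma$ is finite, then there is such an $f$ with rational coefficients.
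\end{thm}

We can also compare the sets $K_f$ with each other.

\begin{thm}\label{ThmIndependent}
There are admissible polynomials $(f_i)_{i\in\IR}$, all of the same degree, such that no $K_{f_i}$ is pp-definable from $\{K_{f_j}\mid j\ne i\}\cup\PSD$. Consequently, there are $2^{2^{\aleph_0}}$ families of convex semialgebraic sets which contain $\PSD$, are closed under pp-definitions and differ pairwise in their compact subsets of $\IR^{40}$.
\end{thm}

Theorem \ref{ThmTame} clearly fails for uncountable $\Gamma$. We show in Corollary \ref{CorSharp} that it also fails without tameness and without the bound $N$. We do not claim that the number $40$ is optimal. By \cite{SchCurves}, it cannot be replaced by $2$.

\subsection{Examples}
\begin{example}
The theorems apply to the following choices of $\Gamma$.
\begin{itemize}
    \item For $\Gamma=\emptyset$, we recover Scheiderer's theorem that the Helton--Nie conjecture is false.
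    \item Fix $k$. Let $\Gamma$ consist of the cones of nonnegative polynomials in at most $k$ variables and of degree at most $k$, the copositive cones of size at most $k$, and the duals of all these cones. However large $k$ is, some $K_{s^d}$ has no lift over $\Gamma\cup\PSD$.
    \item The real field with the exponential function is o-minimal \cite{Wilkie}. In it, the exponential cone is tame, and the power cones
    \[
        \{(z_1,z_2,z_3)\mid z_1,z_2\ge0,\ z_1^{\tau}z_2^{1-\tau}\ge|z_3|\},\qquad 0<\tau<1,
    \]
    form a tame family. By Lemma \ref{LemmaUniversal}, all power cones are sections of one tame convex set. Thus, some $K_f$ with $f\in\IQ[s]$ has no lift over positive semidefinite, exponential and power cones, even if finitely many further convex semialgebraic sets are added beforehand.
\end{itemize}
\end{example}

\subsection{Overview of the proof}
In Section \ref{SecSplitting}, a lift of $K_f$ is turned into a decomposition of $\theta_f$ into nonnegative kernels, one for each factor. In Section \ref{SecLimits}, we translate these kernels to infinity. The limits are polynomials in $x-y$, and each limit is carried by a cone from a family which depends only on the corresponding factor. Section \ref{SecNonDefinability} uses that the Motzkin form is extremal. Every limit is therefore a multiple of $\theta_f$, and the multiple vanishes for the positive semidefinite factors. One of the remaining cones then defines a plane curve which contains an arc of the graph of $f$. The number of parameters of this curve does not depend on the number of factors in the lift.

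The idea of obstructing semidefinite lifts by the translates of a nonnegative polynomial which is not a sum of squares is due to Scheiderer \cite{SchShadows}. Counting parameters is the classical approach to Mazur's question \cite{Klee}. The new step is the reduction to a single factor, which makes the counting possible.

\section{Splitting the kernel}\label{SecSplitting}
This section shows that a lift splits $\theta_f$ into summands, whereas the polynomials $M_\delta$ can be split only trivially.

\subsection{The Motzkin polynomial}
The extremality of the Motzkin form goes back to Choi and Lam \cite{CL}. We include the short proof.

\begin{lemma}\label{LemmaMotzkin}
We have $M_\delta(0,1)=1$, and $M_\delta\ge0$ on $\IR^2$ if and only if $\delta\ge0$. Let $\delta>0$ and let $P$ be a polynomial with $0\le P\le M_\delta$ on $\IR^2$. Then the following holds:
\begin{enumerate}
    \item\label{Motzkin1} We have $P=P(0,1)\cdot M_\delta$.
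    \item\label{Motzkin2} If $P$ is a sum of squares of polynomials, then $P=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\delta\ge0$, apply the inequality of arithmetic and geometric means to $\delta^2v^2$, $\delta v^4$ and $w^6$. For $\delta<0$, the value $M_\delta(v,0)=\delta v^2(\delta+v^2)$ is negative for large $v$.

Since $M_\delta(\sqrt\delta\,x)=\delta^3M_1(x)$, we may assume $\delta=1$ when proving that $P$ is a multiple of $M_\delta$. All exponents of $P$ lie in the triangle with vertices $(2,0)$, $(4,0)$ and $(0,6)$. Otherwise, the convex hull of the triangle and the exponents has a vertex outside the triangle. If $\omega\in\IR^2$ exposes this vertex, then $|P|$ grows faster than $v^2+v^4+w^6\ge M_1$ along $(\lambda^{\omega_1},\lambda^{\omega_2})$ for $\lambda\to\infty$, a contradiction.

The triangle has ten lattice points. Sorted by the parities of their coordinates, they are
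\begin{gather*}
    \{(2,0),(4,0),(0,6),(2,2)\},\\
    \{(3,0),(1,4)\},\qquad\{(2,1),(2,3)\},\qquad\{(3,1),(1,3)\}.
\end{gather*}
Split $P$ accordingly into four parts. Each part is a linear combination of the polynomials $P(\pm v,\pm w)$. As $M_1(\pm1,\pm1)=0$ and $0\le P\le M_1$, each part vanishes at $(1,1)$ together with its gradient. This means that its coefficients form an affine dependence of its exponents. Two distinct points have no nonzero affine dependence, and the first four points have only one up to a scalar. So $P$ is a multiple of $M_1$. The factor is found by evaluating at $(0,1)$, which gives \ref{Motzkin1}.

If $P$ is a sum of squares, then each square is a nonnegative multiple of $M_\delta$ by \ref{Motzkin1}. But $\delta v^2(\delta+v^2)$ is not a square. This gives \ref{Motzkin2}.
\end{proof}

\subsection{From a lift to a sum of kernels}
The next lemma is a tame version of the factorisation theorem of Yannakakis \cite{Yannakakis} and of Gouveia, Parrilo and Thomas \cite{GPT}. The passage to faces is as in \cite{Saunderson}.

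\begin{lemma}\label{LemmaSplit}
Let $K_f=\pi(L\cap(C_1\times\dots\times C_m))$ be a lift with tame convex sets $C_j$. Then there are tame nonnegative kernels $\kappa_1,\dots,\kappa_m$ of finite rank on $X\times X$ with the following properties:
\begin{enumerate}
    \item We have $\theta_f=\kappa_1+\dots+\kappa_m$.
    \item Each $\kappa_j$ is carried by $\widehat{C_j}\cap U_j$ for some linear subspace $U_j$.
    \item If $C_j\in\PSD$, then $\kappa_j$ is a finite sum of squares of tame kernels of finite rank.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q\coloneqq L\cap(C_1\times\dots\times C_m)$ and choose $z^0$ in the relative interior of $Q$. Let $F_j$ be the face of $C_j$ which has $z^0_j$ in its relative interior \cite[Theorem 18.2]{Roc}. For every $z\in Q$, the segment from $z$ to $z^0$ can be prolonged beyond $z^0$ inside $Q$. Hence $z_j\in F_j$ for all $j$. So $Q=L\cap(F_1\times\dots\times F_m)$, and $L$ meets the relative interior of this product.

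Choose a tame map $z\colon X\to Q$ with $\pi(z(a))=\Phi_f(a)/\|\Phi_f(a)\|$. Let $b\in X$. Since $\theta_f\ge0$, the linear function $\langle\pi(\cdot),\Psi_f(b)\rangle$ is nonnegative on $Q$. By the existence of Lagrange multipliers for affine equations \cite[Theorem 28.2]{Roc}, it agrees on $L$ with an affine function that is nonnegative on all of $F_1\times\dots\times F_m$. Write this function as $\sum_j\ell_{j,b}(z_j)$ with affine functions $\ell_{j,b}$. The infima of the $\ell_{j,b}$ on the $F_j$ are finite and have a nonnegative sum. After redistributing the constants, each $\ell_{j,b}$ is nonnegative on $F_j$. We choose the tuple $(\ell_{j,b})_j$ as a tame function of $b$ and put
\[
    \kappa_j(a,b)\coloneqq\|\Phi_f(a)\|\cdot\ell_{j,b}(z_j(a)).
\]
These kernels are tame and nonnegative, and their sum is $\theta_f$.

The vector $\|\Phi_f(a)\|\cdot(1,z_j(a))$ lies in $\widehat{F_j}$, and the coefficient vector of $\ell_{j,b}$ lies in the dual of this cone. So $\widehat{F_j}$ carries $\kappa_j$, and $\kappa_j$ has finite rank. A face is the intersection of the convex set with the affine hull of the face. Thus, $\widehat{F_j}=\widehat{C_j}\cap U_j$ where $U_j$ is the span of $\widehat{F_j}$.

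Finally, let $C_j=S^k_+$. Then $F_j$ consists of all positive semidefinite matrices with range in some fixed subspace. Compressing the linear part of $\ell_{j,b}$ to this subspace, we get $\ell_{j,b}(Z)=\tr(G(b)Z)+g(b)$ on $F_j$, where $G(b)\in S^k_+$ and $g(b)\ge0$ are tame in $b$. Therefore, $\kappa_j(a,b)$ is the sum of the squares of $\|\Phi_f(a)\|^{1/2}g(b)^{1/2}$ and of the entries of the matrix
\[
    \|\Phi_f(a)\|^{1/2}\,z_j(a)^{1/2}\,G(b)^{1/2}.
\]
All of these are tame kernels of rank at most $k$.
\end{proof}

\section{Limits along translations}\label{SecLimits}
The kernel $\theta_f$ depends on $x$ and $y$ only through $x-y$, but its summands need not do so. We restore this symmetry by a limit, which does not mix the different summands.

\begin{definition}
A kernel $\kappa$ on $X\times X$ is \de{moderate} if it is tame, has finite rank, and there is a constant $R$ with
\[
    |\kappa(x,s;y,t)|\le R\,(1+\|x-y\|)^6
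\]
on $X\times X$. For $h\in\IR^2$, let $\kappa_h(x,s;y,t)\coloneqq\kappa(x+h,s;y+h,t)$. We define pointwise
\[
    \kappa^\infty\coloneqq\lim_{\mu\to\infty}\ \lim_{\lambda\to\infty}\ \kappa_{(\lambda,\mu)}.
\]
\end{definition}
Both limits exist because they are limits of bounded tame functions. The kernel $\kappa^\infty$ is tame, satisfies the same bound as $\kappa$ and has at most the rank of $\kappa$. It does not change if $x$ and $y$ are translated by the same vector. The operation $\kappa\mapsto\kappa^\infty$ preserves sums, products and weak inequalities. Since $\delta_f$ is bounded, $\theta_f$ is moderate, and $\theta_f^\infty=\theta_f$.

\subsection{The limit is a polynomial}
The following argument is the usual one for finite dimensional translation invariant function spaces, compare \cite{AK}.

\begin{lemma}\label{LemmaPolynomial}
Let $\kappa$ be moderate. Then for all $s,t\in[0,1]$, there is a polynomial $P_{s,t}$ on $\IR^2$ with $\kappa^\infty(x,s;y,t)=P_{s,t}(x-y)$.
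\end{lemma}
\begin{proof}
Fix $s,t$ and let $P(x)\coloneqq\kappa^\infty(x,s;0,t)$. Then $\kappa^\infty(x,s;y,t)=P(x-y)$. As $\kappa^\infty$ has finite rank, the translates of $P$ span a finite dimensional space $W$. Every element of $W$ is tame and grows at most polynomially.

The finitely many elements of a basis of $W$ are $C^1$ near a common point. So every element of $W$ is $C^1$ near this point, and by translation everywhere. A finite dimensional function space is closed under pointwise limits. Hence, the partial derivatives $\partial_1$ and $\partial_2$ map $W$ to itself.

Let $\omega$ be a complex eigenvalue of $\partial_i$ on $W$. On a suitable line parallel to the $i$-th axis, a suitably scaled eigenfunction is $\lambda\mapsto e^{\omega\lambda}$. Polynomial growth in both directions forces $\omega$ to be purely imaginary. The real part of the eigenfunction is tame, so it cannot have an infinite discrete set of zeros on this line. This forces $\omega=0$. Thus, both $\partial_1$ and $\partial_2$ are nilpotent on $W$, and $P$ is a polynomial.
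\end{proof}

\subsection{The cone which carries the limit}
Up to a linear relation, a carrying cone does not depend on the factorisation.

\begin{lemma}\label{LemmaChange}
Let $D\subseteq\IR^k$ carry a kernel $\kappa\colon A\times A'\to\IR$ and let $(\alpha',\beta')$ be any factorisation of $\kappa$ through $\IR^l$. Then there is a linear subspace $\Lambda\subseteq\IR^k\times\IR^l$ with $\alpha'(A)\subseteq\Lambda[D]$ and $\beta'(A')\subseteq\Lambda[D]^*$.
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)$ be a factorisation with values in $D$ and $D^*$. Let $\Lambda$ be the span of the vectors $(\alpha(a),\alpha'(a))$ with $a\in A$. Then $\alpha'(a)\in\Lambda[D]$. For each $b\in A'$, the equation $\langle z',\beta'(b)\rangle=\langle z,\beta(b)\rangle$ holds for the spanning vectors $(z,z')$ and hence on $\Lambda$. Its right hand side is nonnegative if $z\in D$. So $\beta'(b)\in\Lambda[D]^*$.
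\end{proof}

\begin{definition}\label{DefFamilies}
Let $C\subseteq\IR^N$ be a nonempty tame convex set and let $n\coloneqq N+1$. Consider the compact convex sets
\[
    \overline{\Lambda[\widehat C]}\cap\overline B
\]
for all linear subspaces $\Lambda\subseteq\IR^n\times\IR^n$. We denote by $\cD(C)$ the set of all cones $\IR_{\ge0}\cdot E$ where $E$ is a Hausdorff limit of such sets. We denote by $\cE(C)$ the set of all cones $\Lambda[D]\subseteq\IR^n\otimes\IR^{40}$ where $D\in\cD(C)$ and $\Lambda$ is a linear subspace of $\IR^n\times(\IR^n\otimes\IR^{40})$.
\end{definition}

\begin{lemma}\label{LemmaParameters}
The set $\cE(C)$ is the set of members of a tame family whose parameter set has dimension at most $2000\,n^2$.
\end{lemma}
\begin{proof}
The linear subspaces of $\IR^k$ are the images of the $k\times k$ matrices. By Theorem \ref{ThmHausdorff}, the set $\cD(C)$ has a tame parametrisation of dimension at most $(2n)^2$. The second subspace needs $(41n)^2$ further parameters.
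\end{proof}

\begin{lemma}\label{LemmaCarried}
Let $\kappa$ be a moderate kernel which is carried by $\widehat C\cap U$ for a linear subspace $U$. Then $\kappa^\infty$ is carried by a cone in $\cD(C)$.
\end{lemma}
\begin{proof}
Every translate $\kappa_h$ is carried by $\widehat C\cap U$ as well. We first construct factorisations of the $\kappa_h$ which are bounded independently of $h$.

For $a=(x,s)\in X$, let $\rho(a)\coloneqq(1+\|x\|)^6$. Then $|\kappa_h(a,b)|\le R\rho(a)\rho(b)$. Let $W_h$ be the span of the functions $\kappa_h(\cdot,b)$ with $b\in X$, equipped with the norm $g\mapsto\sup_a|g(a)|/\rho(a)$. Its dimension is at most $n$. By Auerbach's lemma, it has a basis of vectors of norm $1$ whose coordinate functionals have norm $1$. Let $\alpha_h(a)$ be the vector of the values of the basis at $a$, and let $\beta_h(b)$ be the coordinate vector of $\kappa_h(\cdot,b)$. After padding with zeros, this is a factorisation of $\kappa_h$ through $\IR^n$ with
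\[
    \|\alpha_h(a)\|\le n\rho(a)\qquad\text{and}\qquad\|\beta_h(b)\|\le nR\rho(b).
\]
By Lemma \ref{LemmaChange} and composition of linear relations, there is $\Lambda_h\subseteq\IR^n\times\IR^n$ such that $\alpha_h$ has values in $\Lambda_h[\widehat C]$ and $\beta_h$ has values in the dual cone. Let $E_h\coloneqq\overline{\Lambda_h[\widehat C]}\cap\overline B$. Then $\alpha_h(a)/(n\rho(a))\in E_h$, and $\langle\cdot,\beta_h(b)\rangle$ is nonnegative on $E_h$.

Fix a free ultrafilter on $\IN$. For $h=(\lambda,\mu)\in\IN^2$, take the limit along this ultrafilter first in $\lambda$ and then in $\mu$. The bounded vectors $\alpha_h(a)$ and $\beta_h(b)$ have limits $\alpha(a)$ and $\beta(b)$. The sets $E_h$ have a Hausdorff limit $E$, because the nonempty compact convex subsets of $\overline B$ form a compact space. We get $\kappa^\infty(a,b)=\langle\alpha(a),\beta(b)\rangle$. Moreover, $\alpha(a)/(n\rho(a))\in E$, and $\langle\cdot,\beta(b)\rangle$ is nonnegative on $E$. So $\IR_{\ge0}\cdot E\in\cD(C)$ carries $\kappa^\infty$.
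\end{proof}

\section{Non-definability}\label{SecNonDefinability}
We now recover $f$ from a single factor of a lift of $K_f$.

\subsection{The curve of a cone}
\begin{definition}
Let $D\subseteq\IR^n\otimes\IR^{40}$ be a tame convex cone. The \de{contact curve} $Z(D)$ is the set of all $(s,\xi)\in\IR^2$ for which there are $\gamma,\gamma'\in\IR^n$ and $p,q\in\IR$ such that
\begin{itemize}
    \item $\langle\gamma,\gamma'\rangle>0$ and $\xi=ps+q$,
    \item $\gamma\otimes\Phi(x,s,\xi)\in D$ for all $x\in\IR^2$, and
    \item $\gamma'\otimes\Psi(y,p,q)\in D^*$ for all $y\in\IR^2$.
\end{itemize}
\end{definition}
This is a first order definition which does not mention $f$. In particular, the contact curves of a tame family of cones form a tame family. The next lemma justifies the word curve.

\begin{lemma}\label{LemmaFibres}
For every $s\in\IR$, there are only finitely many $\xi$ with $(s,\xi)\in Z(D)$.
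\end{lemma}
\begin{proof}
Otherwise, these $\xi$ contain an open interval. On this interval, choose witnesses $\gamma(\xi),\gamma'(\xi),p(\xi),q(\xi)$ by a tame map. Let $\xi_0$ be a point where $\gamma$ is continuous. For $\xi<\xi_0$ close enough to $\xi_0$, we have $\langle\gamma(\xi),\gamma'(\xi_0)\rangle>0$. By \eqref{EqPairing} and $p(\xi_0)s+q(\xi_0)=\xi_0$, we get
\begin{align*}
    0&\le\bigl\langle\gamma(\xi)\otimes\Phi(x,s,\xi),\ \gamma'(\xi_0)\otimes\Psi(0,p(\xi_0),q(\xi_0))\bigr\rangle\\
     &=\langle\gamma(\xi),\gamma'(\xi_0)\rangle\cdot M_{\xi-\xi_0}(x)
\end{align*}
for all $x\in\IR^2$. This contradicts Lemma \ref{LemmaMotzkin}, since $\xi-\xi_0<0$.
\end{proof}

\begin{definition}
Let $C$ be a nonempty tame convex set. A polynomial $f\in\IR[s]$ is \de{exceptional} for $C$ if there is $D\in\cE(C)$ such that $Z(D)$ contains infinitely many points of the graph of $f$. We denote by $\Exc_d(C)\subseteq\IR^{d+1}$ the set of coefficient vectors of the exceptional polynomials of degree at most $d$.
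\end{definition}

\subsection{Reduction to a single factor}
\begin{thm}\label{ThmSingleFactor}
Let $\Gamma$ be any family of tame convex sets and let $f$ be admissible. If $K_f$ is pp-definable from $\Gamma\cup\PSD$, then $f$ is exceptional for some $C\in\Gamma$.
\end{thm}
\begin{proof}
Take a lift with factors $C_1,\dots,C_m$ as in Remark \ref{RemLift} and kernels $\kappa_1,\dots,\kappa_m$ as in Lemma \ref{LemmaSplit}. They are moderate because $0\le\kappa_j\le\theta_f$. By Lemma \ref{LemmaPolynomial}, we can write $\kappa_j^\infty(x,s;y,t)=P_{j,s,t}(x-y)$ with polynomials $P_{j,s,t}$. These satisfy
\[
    P_{j,s,t}\ge0\qquad\text{and}\qquad\sum_{j=1}^mP_{j,s,t}=M_{\delta_f(s,t)}.
\]
Define $c_j(s,t)\coloneqq P_{j,s,t}(0,1)$. This is a kernel on $[0,1]\times[0,1]$ whose rank is at most the rank of $\kappa_j$. Moreover, $\sum_jc_j(s,t)=1$ for all $s,t$.

First, let $s\ne t$. Then $\delta_f(s,t)>0$, and Lemma \ref{LemmaMotzkin} gives
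\begin{equation}\label{EqMultiple}
    P_{j,s,t}=c_j(s,t)\,M_{\delta_f(s,t)}\qquad\text{for all }j.
\end{equation}
If $C_j\in\PSD$, then $\kappa_j=\sum_ig_i^2$ with tame kernels $g_i$ of finite rank. They are moderate because $|g_i|\le1+\theta_f$. Hence $\kappa_j^\infty=\sum_i(g_i^\infty)^2$, and $P_{j,s,t}$ is a sum of squares of polynomials by Lemma \ref{LemmaPolynomial}. So Lemma \ref{LemmaMotzkin} also gives
\begin{equation}\label{EqZero}
    c_j(s,t)=0\qquad\text{whenever }C_j\in\PSD.
\end{equation}

Next, we extend both equations to the diagonal. The kernel
\[
    e_j(x,s;t)\coloneqq P_{j,s,t}(x)-c_j(s,t)\,M_{\delta_f(s,t)}(x)
\]
on $X\times[0,1]$ has finite rank and vanishes for $s\ne t$. Suppose that $s_1,\dots,s_k$ are distinct and $e_j(x_i,s_i;s_i)\ne0$ for suitable $x_i$. Then $(e_j(x_i,s_i;s_l))_{i,l}$ is an invertible diagonal matrix, so $k$ is at most the rank of $e_j$. Thus, \eqref{EqMultiple} fails for only finitely many pairs $(s,s)$. The same argument applied to $c_j$ shows this for \eqref{EqZero}. Hence, there is a cofinite set $S\subseteq[0,1]$ such that \eqref{EqMultiple} and \eqref{EqZero} hold for all $s,t\in S$.

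Since $\sum_jc_j(s,s)=1$, there is an index $j$ with $c_j(s,s)>0$ for infinitely many $s\in S$. By \eqref{EqZero}, the set $C\coloneqq C_j$ is in $\Gamma$. Let $C\subseteq\IR^N$ and $n\coloneqq N+1$. The rank of $\kappa_j$ is at most $n$, so we can write $c_j(s,t)=\langle\gamma(s),\gamma'(t)\rangle$ with $\gamma(s),\gamma'(t)\in\IR^n$. For $s,t\in S$ and $x,y\in\IR^2$, equation \eqref{EqMultiple} becomes
\[
    \kappa_j^\infty(x,s;y,t)=\bigl\langle\gamma(s)\otimes\Phi_f(x,s),\ \gamma'(t)\otimes\Psi_f(y,t)\bigr\rangle .
\]
On the other hand, $\kappa_j^\infty$ is carried by a cone in $\cD(C)$ by Lemma \ref{LemmaCarried}. We apply Lemma \ref{LemmaChange} to the restriction of $\kappa^\infty_j$ to $(\IR^2\times S)^2$ and obtain $D\in\cE(C)$ with
\[
    \gamma(s)\otimes\Phi_f(x,s)\in D\qquad\text{and}\qquad\gamma'(s)\otimes\Psi_f(y,s)\in D^*
\]
for all $s\in S$ and $x,y\in\IR^2$. If $s\in S$ and $c_j(s,s)>0$, then $\gamma(s)$, $\gamma'(s)$, $p=f'(s)$ and $q=f(s)-sf'(s)$ witness that $(s,f(s))\in Z(D)$. There are infinitely many such $s$, so $f$ is exceptional for $C$.
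\end{proof}

\subsection{Counting exceptional polynomials}
\begin{lemma}\label{LemmaDimension}
Let $C\subseteq\IR^N$ be a nonempty tame convex set. For every $d$, the set $\Exc_d(C)$ is tame and has dimension at most $2000(N+1)^2$.
\end{lemma}
\begin{proof}
Let $(D_\tau)_{\tau\in T}$ be the parametrisation of $\cE(C)$ from Lemma \ref{LemmaParameters}. Let $Y$ be the set of pairs $(\tau,f)\in T\times\IR^{d+1}$ such that $Z(D_\tau)$ contains the graph of $f$ over some nonempty open interval. The set $Y$ is tame, and by o-minimality its projection to $\IR^{d+1}$ is $\Exc_d(C)$. It suffices to show that the projection $Y\to T$ has finite fibres, because then $\dim\Exc_d(C)\le\dim Y\le\dim T$.

Suppose that the fibre over $\tau$ is infinite. Then it is uncountable. So there is one open interval with rational endpoints over which $Z(D_\tau)$ contains the graphs of infinitely many polynomials of degree at most $d$. Choose $d+1$ points in this interval. By Lemma \ref{LemmaFibres}, the polynomials take only finitely many values at each of these points. As the values determine the polynomial, this is a contradiction.
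\end{proof}

For semialgebraic sets, we can say more.

\begin{lemma}\label{LemmaSemialgebraic}
Let $C$ be a nonempty convex semialgebraic set.
\begin{enumerate}
    \item\label{Semi1} The degrees of the exceptional polynomials for $C$ are bounded.
    \item\label{Semi2} If $C$ is defined over a real closed subfield $k\subseteq\IR$, then $\Exc_d(C)$ is semialgebraic and defined over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets in Definition \ref{DefFamilies} depend only on $C$. So we may take the field $\IR$ itself as the o-minimal structure.

For \ref{Semi1}, the sets $Z(D)$ with $D\in\cE(C)$ form a semialgebraic family. By quantifier elimination, each of them is described by sign conditions on a bounded number of polynomials in $s,\xi$ of bounded degree. Let $H$ be the product of those polynomials which are not identically zero. Near a point where $H\ne0$, all signs are constant. Since $Z(D)$ has empty interior by Lemma \ref{LemmaFibres}, the nonzero polynomial $H$ vanishes on $Z(D)$. If $Z(D)$ contains infinitely many points of the graph of $f$, then $H(s,f(s))$ is the zero polynomial. So $\xi-f(s)$ divides $H$. Hence $\deg f\le\deg H$, which is bounded independently of $D$.

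For \ref{Semi2}, the family of compact sets in Definition \ref{DefFamilies} is defined over $k$. By Theorem \ref{ThmHausdorff}, the family of its Hausdorff limits is given by a formula with finitely many real constants. The statement that a choice of these constants describes exactly the Hausdorff limits is a first order statement over $k$. By Tarski's transfer principle, the constants can be chosen in $k$. The definitions of $\cE(C)$, of the contact curves and of $\Exc_d(C)$ need no further constants.
\end{proof}

\section{Detailed results and corollaries}\label{SecCorollaries}
It remains to deduce the theorems of Section \ref{SecResults} and to examine their assumptions.

\subsection{There is no finite basis}
\begin{proofof}{Theorem \ref{ThmSemialgebraic}}
By Lemma \ref{LemmaSemialgebraic}, there is a common bound $d_0$ for the degrees of the polynomials which are exceptional for one of the finitely many $C\in\Gamma$. The claim follows from Theorem \ref{ThmSingleFactor}.
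\end{proofof}

\begin{proofof}{Theorem \ref{ThmTame}}
For each $C\in\Gamma$, the set $\Exc_d(C)\subseteq\IR^{d+1}$ has dimension at most $d$ by Lemma \ref{LemmaDimension}. So it is nowhere dense and has measure zero. The union of these countably many sets has measure zero. Every $f$ with positive coefficients outside the union is admissible, and $K_f$ is not pp-definable from $\Gamma\cup\PSD$ by Theorem \ref{ThmSingleFactor}. If $\Gamma$ is finite, then the union is nowhere dense and misses a point with positive rational coordinates.
\end{proofof}

\subsection{Independent sets}
\begin{proofof}{Theorem \ref{ThmIndependent}}
Let $d\coloneqq2000\cdot41^2$. Choose continuum many positive real numbers which are algebraically independent over $\IQ$, and split them into tuples of length $d+1$. Let $(f_i)_{i\in\IR}$ be the polynomials with these tuples as coefficients.

Suppose that $K_{f_i}$ is pp-definable from the other sets and $\PSD$. By Theorem \ref{ThmSingleFactor}, we get $f_i\in\Exc_d(K_{f_j})$ for some $j\ne i$. Let $k$ be the field of real numbers which are algebraic over the field generated by the coefficients of $f_j$. By Lemmas \ref{LemmaDimension} and \ref{LemmaSemialgebraic}, the set $\Exc_d(K_{f_j})\subseteq\IR^{d+1}$ is semialgebraic, is defined over $k$ and has empty interior. So a nonzero polynomial with coefficients in $k$ vanishes on it. But the coefficients of $f_i$ are algebraically independent over $k$, which is a contradiction.

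For $I\subseteq\IR$, consider all sets which are pp-definable from $\{K_{f_i}\mid i\in I\}\cup\PSD$. This family consists of convex semialgebraic sets and is closed under pp-definitions. It contains $K_{f_i}$ if and only if $i\in I$. This gives the second claim.
\end{proofof}

\subsection{Necessity of the assumptions}
Grz\k{a}\'slewicz \cite{Grz} showed that universal convex sets do exist if sections through the boundary are allowed. We use a simple version of this idea.

\begin{lemma}\label{LemmaUniversal}
Let $T\subseteq\IR^k$ and let $(A_\tau)_{\tau\in T}$ be a family of convex subsets of $\IR^n$. Then there is a convex set $U\subseteq\IR^{n+k+1}$ from which every $A_\tau$ is pp-definable. If the family is tame, then so is $U$.
\end{lemma}
\begin{proof}
Let $U\coloneqq\conv\{(z,\tau,\|\tau\|^2)\mid\tau\in T,\ z\in A_\tau\}$. The function $\|\cdot\|^2$ is strictly convex. So a convex combination of these points whose last coordinates are $(\tau,\|\tau\|^2)$ uses only points with the parameter $\tau$. Thus, $A_\tau=\{z\mid(z,\tau,\|\tau\|^2)\in U\}$. Tameness follows from Carath\'eodory's theorem.
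\end{proof}

\begin{cor}\label{CorSharp}
The following holds.
\begin{enumerate}
    \item There is one convex subset of $\IR^{42}$ from which all convex semialgebraic subsets of $\IR^{40}$ are pp-definable. No such set is definable in an o-minimal structure.
    \item There is a countable family of convex semialgebraic sets from which all convex semialgebraic sets are pp-definable. In every such family, the members which are not pp-definable from $\PSD$ have unbounded arity.
    \item For $d\ge2$, let $N(d)$ be the least $N$ such that one tame convex subset of $\IR^N$ together with $\PSD$ pp-defines $K_f$ for all admissible $f$ of degree at most $d$. Then
    \[
        \sqrt{d/2000}-1<N(d)\le d+42.
    \]
\end{enumerate}
\end{cor}
\begin{proof}
In each item, the negative statement follows from Theorem \ref{ThmTame}, and the existence follows from Lemma \ref{LemmaUniversal}. For the first item, index the continuum many convex semialgebraic subsets of $\IR^{40}$ by $T=\IR$. For the second item, note that every semialgebraic set belongs to one of the countably many semialgebraic families defined over $\IQ$, and that the convex members of such a family again form a semialgebraic family. For the third item, use the semialgebraic family of the sets $K_f$, indexed by the admissible coefficient vectors in $\IR^{d+1}$.
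\end{proof}

\end{document}
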